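# A short proof of the edge bound for 2-connected graphs with no cycle of length divisible by four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Park and Ryu proved that a 2-connected graph on $n$ vertices with no cycle of length divisible by 4 has at most $\lfloor(3n-1)/2\rfloor$ edges. We give a short, self-contained proof. It combines a sharp bound for triangle-free graphs with the fact that all but at most two triangles have two edges whose ends form a vertex cut.

## 1. Introduction

Graphs are finite and simple. Call a graph *admissible* if it has no cycle of length divisible by 4.

Dean, Lesniak and Saito [3] proved that no graph of minimum degree at least 3 is admissible. Győri, Li, Salia, Tompkins, Varga and Zhu [4] proved that an admissible $n$-vertex graph has at most $\lfloor 19(n-1)/12\rfloor$ edges. Chu, Park and Ryu [2] proved the following theorem and showed that it is sharp for all $n\ge12$.

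**Theorem 1.** *A 2-connected admissible graph on $n$ vertices has at most $\lfloor(3n-1)/2\rfloor$ edges.*

Hu and Zhang [5] have since characterized the extremal graphs, quoting the bound from [2]. Choi, Chu, Kim and Park [1] used related methods for graphs with few vertices of degree 2.

The only proof of Theorem 1 that I know of is the one in [2]. It determines the 2-cuts of a minimal counterexample through a long analysis. That analysis uses six gadgets, Whitney switches, and a classification of small two-terminal graphs that is sketched and checked by computer. The proof also relies on [3] and on several lemmas of [4].

**What is new.** We give a proof that needs none of this machinery. Call an edge $xy$ of $G$ *separating* if $G-\{x,y\}$ is disconnected. Theorem 1 follows by a short count from two statements.

**Theorem 2.** *A triangle-free admissible graph on $n\ge3$ vertices has at most $(3n-5)/2$ edges.*

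**Theorem 3.** *Among any three triangles of a 2-connected admissible graph, one has at least two separating edges.*

To my knowledge, Theorem 2 and this reduction are new. We assume only the theorems of Menger and Kuratowski, Euler's formula, and textbook facts about face boundaries. In particular, we reprove the planarity of admissible graphs [4], with one parity count in place of a case analysis.

**Borrowed ideas.** Using planarity and counting short faces is the strategy of [4], also followed in [1, 2]. Lemmas 4 and 7 below are from [4], and Lemma 6 slightly extends the 5-cycle case of [4, Lemma 6]. Lemma 5 is part of [2, Lemma 2.7]. The configuration reached in Step 2 of Section 5 appears in [2, Proposition 2.8], where it is used to show that a minimal counterexample has at most two triangles. Everything we use from these papers is proved here.

**Notation.** We write $|P|$ for the number of edges of a path or cycle $P$. Paths may have length 0, and "disjoint" means vertex-disjoint. An $A$–$B$ path meets $A$ only in its first vertex and $B$ only in its last. A *pentagon* is a 5-cycle. Congruences are modulo 4. Put
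$$\rho(G)=3|V(G)|-2|E(G)|,$$
so that $\rho(G_1\cup G_2)=\rho(G_1)+\rho(G_2)-\rho(G_1\cap G_2)$. Theorem 1 says that $\rho\ge1$, and Theorem 2 says that $\rho\ge5$.

In an admissible graph, every even cycle has length $\equiv2$, and two triangles share at most one vertex.

## 2. Theorem 1 from Theorems 2 and 3

Let $G$ be 2-connected and admissible, with $t$ triangles and $s$ separating edges. We show by induction on the number of vertices that
$$\rho(G)\ge 5+s-2t. \tag{1}$$

If $s=0$, delete one edge from each triangle and apply Theorem 2.

Otherwise, let $xy$ be a separating edge. Write $G=G_1\cup G_2$, where $G_1,G_2$ are smaller 2-connected graphs that meet exactly in the edge $xy$. Let $G_i$ have $t_i$ triangles and $s_i$ separating edges. Then $t=t_1+t_2$.

If $uv\ne xy$ is a nonseparating edge of $G_1$, then $G_1-\{u,v\}$ and $G_2-\{u,v\}$ are connected and share a vertex. So $uv$ is nonseparating in $G$. The same holds for edges of $G_2$, and hence $s\le s_1+s_2+1$. Therefore
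$$\rho(G)=\rho(G_1)+\rho(G_2)-4\ge 6+s_1+s_2-2t\ge5+s-2t,$$
which proves (1).

The triangles of $G$ are edge-disjoint, so Theorem 3 gives $s\ge2(t-2)$. Now (1) gives $\rho(G)\ge1$. ∎

## 3. Four lemmas

A *theta* is the union of three internally disjoint paths, its *branches*, between two distinct vertices. It is *even* if all three branches are even.

**Lemma 4.** *An admissible graph contains no even theta.*

*Proof.* Two of the branches would have congruent even lengths, and would form a cycle of length $\equiv0$. ∎

**Lemma 5.** *Two distinct triangles of an admissible graph are not joined by three disjoint paths.*

*Proof.* Suppose they are, by paths of lengths $p\le q\le r$. The triangles share at most one vertex, so $q\ge1$.

Suppose one path has positive length and the other two have total length $m$. Closing those two up through one or two edges of each triangle gives cycles of lengths $m+2$, $m+3$ and $m+4$. Hence $m\equiv3$.

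It follows that $p+q\equiv p+r\equiv3$. Then $q+r$ is even, which forces $p=0$, and so $q\equiv r\equiv 3$. The two longer paths and one edge of each triangle now form a cycle of length $q+r+2\equiv0$. ∎

**Lemma 6.** *Let $C,D$ be pentagons in an admissible graph, let $P$ be a $C$–$D$ path, and let $Q$ be a path disjoint from $P$. Suppose that either*

*(a) $C$ and $D$ are disjoint and $Q$ is a $C$–$D$ path, or*

*(b) $Q=C\cap D$ and $|Q|$ is even.*

*Then $|P|+|Q|$ is odd.*

*Proof.* From the ends of $P$, walk along $C$ and along $D$, each in either direction, until first reaching $Q$. Then close up within $Q$. This gives four cycles.

Reversing one direction replaces the cycle by its symmetric difference with $C$ or $D$, and so changes its parity. Hence two of the cycles, $Z$ and $Z'$, are even, and they differ in both directions.

Together $Z$ and $Z'$ cover $P$ twice, and each edge of $C\cup D$ outside $Q$ once. They cover $Q$ twice or, in case (b) only, possibly not at all. Since $2|Q|\equiv 0$ in case (b), both cases give
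$$0\equiv|Z|+|Z'|\equiv10+2|P|+2|Q|.$$
So $|P|+|Q|$ is odd. ∎

**Lemma 7.** *Every admissible graph is planar.*

*Proof.* Let $K$ be $K_5$ or $K_{3,3}$, and let $\mathcal F$ be the set of its cycles of length at least 4. The table lists all shapes of a set of at most three edges on such a cycle. It gives the number of members of $\mathcal F$ containing a given set of that shape, written as 4-cycles plus longer cycles.

| Edge set | $K_5$ | $K_{3,3}$ |
|---|---|---|
| empty | 15 + 12 | 9 + 6 |
| one edge | 6 + 6 | 4 + 4 |
| path of length 2 | 2 + 2 | 2 + 2 |
| two disjoint edges | 2 + 4 | 1 + 3 |
| path of length 3 | 1 + 1 | 1 + 1 |
| path of length 2 and a disjoint edge | 0 + 2 | 0 + 2 |
| three disjoint edges | does not occur | 0 + 2 |

Thus $|\mathcal F|$ is odd, and every set of one, two or three edges lies in an even number of members of $\mathcal F$. Both properties pass to the corresponding cycles in any subdivision of $K$.

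In such a subdivision, the number of pairs $(C,X)$ with $C\in\mathcal F$, $X\subseteq E(C)$ and $|X|\le3$ is therefore odd. So some cycle has a length $m$ for which
$$\binom m0+\binom m1+\binom m2+\binom m3$$
is odd. This sum has the parity of $\binom{m-1}{3}$, which is odd exactly when $4\mid m$. Kuratowski's theorem completes the proof. ∎

## 4. Proof of Theorem 2

In a connected triangle-free admissible plane graph with at least four vertices, every face has a boundary walk of length at least 5, with equality only for a pentagon. Euler's formula gives $\sum_F(6-|F|)=12-2\rho$, where the sum is over the faces. Hence
$$\text{such a graph has at least } 12-2\rho \text{ pentagonal faces.}\tag{2}$$

Let $G$ be a counterexample with the fewest vertices, so $\rho(G)\le4$. By Lemma 7 we may draw $G$ in the plane.

The graph $G$ is 2-connected. Otherwise it is the union of two smaller graphs that have at least two vertices each and share exactly one vertex. Both have $\rho\ge4$, which gives $\rho(G)\ge4+4-3=5$.

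By (2), $G$ has at least four pentagonal faces. In particular, $G$ has at least six vertices and is not a cycle, so distinct faces are bounded by distinct cycles.

**Step 1.** *$G$ is not the union of two subgraphs that have at least four vertices each and share exactly two vertices.*

Suppose $G_1,G_2$ are such subgraphs, with common vertices $x,y$. We may take them to be induced. By minimality, $\rho(G_i)\ge5$. If $xy$ were an edge, then $\rho(G)\ge5+5-4$. So it is not, and $\rho(G)=\rho(G_1)+\rho(G_2)-6$. This forces $\rho(G_1)=\rho(G_2)=5$.

Each $G_i$ is connected, so it contains a pentagon by (2). By Menger's theorem in $G$, there are two disjoint paths from $\{x,y\}$ to this pentagon, and they lie in $G_i$. Going around the pentagon in the appropriate direction gives an even $x$–$y$ path in $G_i$.

These two even paths form a cycle, so one of them, say the one in $G_1$, has length $\equiv2$. Add to $G_2$ a new vertex adjacent to $x$ and $y$. Each new cycle has length congruent to that of a cycle of $G$. The resulting graph is thus admissible. It is also triangle-free, is smaller than $G$, and has $\rho=4$, a contradiction.

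**Step 2.** *Any two distinct pentagons $C,D$ meet in a path of length 0 or 2.*

If they were disjoint, Step 1 and Menger's theorem would give three disjoint $C$–$D$ paths. Two of these have the same parity, contrary to Lemma 6(a).

Since $G$ has no cycle shorter than 5, two vertices are joined by at most one path of length at most 2. So the shorter arcs of $C$ and $D$ between any two common vertices coincide. As $C\ne D$, it follows that $C\cap D$ is a path of length at most 2. Length 1 would give an 8-cycle.

**Step 3.** *Some vertex $v$ lies on all pentagonal faces.*

First, any three pentagons $C,D,F$ have a common vertex. Otherwise $F\cap C$ and $F\cap D$ are disjoint even paths. The remaining edges of $F$ form two $C$–$D$ paths avoiding $C\cap D$, and both are odd by Lemma 6(b). Then $|F|$ is even, a contradiction.

Now fix a pentagonal face $C$, and consider the paths $C\cap D$ for the other pentagonal faces $D$. They are even, and they are edge-disjoint because an edge lies on only two faces. So they all miss some edge $e$ of $C$. As pairwise intersecting subpaths of the path $C-e$, they have a common vertex $v$.

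**Step 4.** *The faces at $v$ form a subdivided wheel.*

By Step 1, no two vertices of degree 2 are adjacent. Replace each such vertex and its two edges by a single edge. The resulting graph $H$ has minimum degree at least 3, and it is simple because $G$ has no cycle shorter than 5.

Moreover, $H$ is 3-connected. Indeed, a 2-cut of $H$ would split $G$ into two sides, each containing a vertex of degree at least 3 together with its neighbours. This contradicts Step 1.

The vertex $v$ lies on at least four faces, so it is a vertex of $H$. As $H-v$ is 2-connected, its face containing $v$ is bounded by a cycle. In $G$ this gives a cycle $R$ and paths from $v$ to $R$, the *spokes*, which are disjoint except at $v$. Each face at $v$ is bounded by two consecutive spokes and an arc of $R$.

**Step 5.** *The contradiction.*

Suppose $R$ is odd. The lengths of the faces at $v$ sum to $|R|$ plus twice the total length of the spokes. So the number of odd faces at $v$ is odd, and hence at least five. Group the faces at $v$ into five sectors of consecutive faces, each containing an odd number of odd faces.

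The union of any two or any four consecutive sectors is bounded by an even cycle. These ten cycles have total length $\equiv10\cdot2\equiv0$. But they cover each of the five dividing spokes four times and each edge of $R$ six times. So their total length is $\equiv6|R|\equiv2$, a contradiction.

Thus $R$ is even. Colour its vertices alternately with two colours, and label each spoke by the parity of its length and the colour of its end. Two spokes with the same label would form an even theta with $R$. So there are at most four spokes, and the faces at $v$ are exactly four pentagons.

By Step 2, each spoke has length 2. Hence $|R|=4\cdot5-2\cdot8=4$, a contradiction. ∎

## 5. Proof of Theorem 3

Let $T_1,T_2,T_3$ be distinct triangles of a 2-connected admissible graph $G$. Whenever an edge $e_i$ of $T_i$ has been chosen, $x_i$ denotes the third vertex of $T_i$. The *detour* at $e_i$ replaces $e_i$ by the other two edges of $T_i$, and so adds 1 to the length.

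**Step 1.** *Some cycle contains an edge of each $T_i$.*

Suppose not, and pick an edge $e_i$ of each $T_i$. By 2-connectivity, some cycle contains $e_1$ and $e_2$, and some path through $e_3$ meets this cycle exactly in its two ends. Their union is a theta. No cycle contains all three edges, so the edges lie on different branches.

Choose the edges $e_i$ and such a theta, with branches $B_i\ni e_i$, so that the theta has as few edges as possible. Then $x_i\notin B_i$, since otherwise another edge of $T_i$ would shortcut $B_i$. Let $B_i'$ be $B_i$ with the detour at $e_i$, and let $u,v$ be the ends of the branches.

If $x_1$ lay on $B_2$, say with $e_2$ between $x_1$ and $v$, then the cycle $uB_1'x_1B_2vB_3u$ would contain an edge of each triangle. So, by symmetry, no $x_i$ lies on the theta. If $x_1=x_2$, then $uB_1'x_1B_2'vB_3u$ would be such a cycle. So, by symmetry, the $x_i$ are distinct.

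Taking the even one of $B_i,B_i'$ for each $i$ now gives an even theta, contrary to Lemma 4.

**Step 2.** *A shortest such cycle.*

Let $C$ be a shortest cycle containing an edge $e_i$ of each $T_i$. Deleting $e_1,e_2,e_3$ leaves three disjoint paths. Let $A_i$ be the one between the two edges other than $e_i$.

If $x_i$ lies on $C$, then it lies on $A_i$, since otherwise another edge of $T_i$ would shortcut $C$ and keep the other two chosen edges.

The $x_i$ are distinct. Indeed, suppose $x_1=x_2$. This vertex is off $C$, because $A_1$ and $A_2$ are disjoint. Also $|A_3|\ge1$, because $T_1$ and $T_2$ share only one vertex. Replacing $e_1,A_3,e_2$ by two edges through $x_1$ then contradicts the choice of $C$.

If no $x_i$ lay on $C$, the detours would give cycles of lengths $|C|,|C|+1,|C|+2,|C|+3$, one of which is divisible by 4. So we may assume that $x:=x_1$ lies on $A_1$.

Write $e_1=yz$ so that $C-e_1$ consists of an $x$–$y$ path $P$ containing $e_2$ and an $x$–$z$ path $Q$ containing $e_3$. Since $A_2$ misses $P$ and $A_3$ misses $Q$, we have $x_2\notin P$ and $x_3\notin Q$.

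**Step 3.** *The edges $xy$ and $xz$ of $T_1$ are separating.*

By symmetry it suffices to treat $xy$. Suppose $G-\{x,y\}$ is connected. The path $P$ has an interior vertex, as $e_2\ne xy$. So $G-\{x,y\}$ contains a path $R$ from a vertex $w$ of $P-\{x,y\}$ to a vertex $w'$ of $Q-x$, with no interior vertex on $C$.

Suppose $x_2$ lies on $Q\cup R$. The connected graph $(Q-x)\cup(R-w)$ then contains an $x_2$–$z$ path disjoint from $P$. This path and the two components of $P-e_2$ are three disjoint paths joining $T_2$ to $T_1$, contrary to Lemma 5.

Similarly, if $x_3$ lies on $P\cup R$, then $(P-x)\cup(R-w')$ contains an $x_3$–$y$ path disjoint from $Q$. Together with $Q-e_3$, it contradicts Lemma 5.

Hence $x_2$ and $x_3$ are distinct vertices outside $C\cup R$, and the detours at $e_2$ and $e_3$ can be taken independently.

Call a path of length at least 2 in $C\cup R$ an *ear* if it meets $T_1$ exactly in its two ends. An ear $S$ closes through $T_1$ to cycles of lengths $|S|+1$ and $|S|+2$. One detour also gives length $|S|+3$, and two give $|S|+4$. Therefore
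$$\text{every ear containing } e_2 \text{ is even, and no ear contains both } e_2 \text{ and } e_3. \tag{3}$$

Split $P$ and $Q$ at $w$ and $w'$:
$$P_1=xPw,\qquad P_2=wPy,\qquad Q_1=xQw',\qquad Q_2=w'Qz.$$
We write unions of paths by juxtaposition. Both $P_1RQ_2$ and $P_2RQ_2$ are ears, and one of them contains $e_2$. By (3), $e_3$ is not on $Q_2$, so it is on $Q_1$.

Consider the theta formed by the three $x$–$w'$ paths
$$Q_1,\qquad xzQ_2,\qquad P_1R.$$
The first can be made even using the detour at $e_3$. The second can be made even by going from $x$ to $z$ either directly or through $y$. By Lemma 4, the third cannot be made even. So $P_1R$ is odd and does not contain $e_2$.

Thus $e_2$ is on $P_2$, and the path $P_2RQ_1$ contains both $e_2$ and $e_3$. By (3) it is not an ear, which forces $w'=z$. But now $P_1P_2$ and $P_2R$ are ears containing $e_2$, so both are even by (3). Hence $P_1R$ is even, a contradiction. ∎

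This completes the proof of Theorem 1.

## 6. Sharpness

For Theorem 2, join two vertices by internally disjoint paths, at most one of length 2 and the rest of length 3. Every cycle has length 5 or 6, and we obtain $\lfloor(3n-5)/2\rfloor$ edges for every $n\ge3$.

For Theorem 1 we recall, up to presentation, the construction in [2]. Let $S$ consist of a triangle $pqr$ and a vertex $o$ joined to each of $p,q,r$ by a path of length 2. Let $p'$ be the middle vertex of the path from $o$ to $p$. The cycles of $S$ have lengths 3, 5 and 6, and its $o$–$p'$ paths have lengths 1, 4 and 5.

Glue one or two copies of $S$, along the edge $op'$, onto different edges of a new triangle. A cycle not contained in a copy has length $1+a+b$ with $a,b\in\{1,4,5\}$, so the graph is admissible.

For the vertices $o,p$ of one copy, every $o$–$p$ path has length 2, 3, 4, 6 or 7. None of these is $\equiv1$, so adding $k\ge0$ new $o$–$p$ paths of length 3 keeps the graph admissible. The resulting 2-connected graphs have $8+2k$ vertices and $11+3k$ edges, or $13+2k$ vertices and $19+3k$ edges. They attain the bound of Theorem 1 for every $n\ge12$.

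## References

1. I. Choi, H. Chu, R. Kim and B. Park, *Existence of cycles of length divisible by 3 or 4*, arXiv:2605.02731 (2026).
2. H. Chu, B. Park and H. Ryu, *On 2-connected graphs avoiding cycles of length 0 modulo 4*, arXiv:2507.12798 (2025).
3. N. Dean, L. Lesniak and A. Saito, *Cycles of length 0 modulo 4 in graphs*, Discrete Math. 121 (1993), 37–49.
4. E. Győri, B. Li, N. Salia, C. Tompkins, K. Varga and M. Zhu, *On graphs without cycles of length 0 modulo 4*, J. Combin. Theory Ser. B 176 (2026), 7–29. Lemma numbers refer to arXiv:2312.09999.
5. Y. Hu and L. Zhang, *Extremal graphs without cycles of length 0 modulo 4*, arXiv:2610.28225 (2026).
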